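\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A phase transition for surcharged minimum spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Redistricting algorithms keep counties together by adding a surcharge $s$ to the uniform random weight of each edge between counties, taking the minimum spanning tree (MST), and cutting it. We prove that on a square grid with $n\times n$ counties this procedure has a phase transition at $s=1/2$, with a window of width $n^{-1/3}$. Below the transition, every balanced cut divides many counties and follows a vanishing fraction of the county lines. At and above it, the tree has the same large-scale law as with an infinite surcharge. We also prove that every surcharge below an absolute constant is asymptotically invisible: with the same random weights, the surcharged and ordinary trees have identical paths and cuts outside a thin neighborhood of the county lines.
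\end{abstract}

\section{Introduction}

A quick way to divide a graph into two random connected pieces is to give the edges independent uniform weights, find the minimum spanning tree, and delete one of its edges. This is a standard implementation of the basic step of recombination, a Markov chain for sampling districting plans \cite{ReCom}. Plans are usually expected to keep counties whole, so users add a constant \emph{surcharge} $s$ to the weight of every edge that joins two counties. Babson, Duchin, Iseli, Poggi-Corradini, Thurston and Tucker-Foltz \cite[\S1.2]{Models} give this model as a motivation for their theory of MST with non-identical weights. They report that the surcharge is effective in practice, and they point to the difficulty of describing the distribution that it produces.

Two cases are familiar. For $s=0$ we have ordinary MST, which ignores the counties. For $s\ge1$ the tree is \emph{hierarchical}: Kruskal's algorithm spans each county before it joins any two. On a small graph, the passage from one to the other is gradual. Take a $4$-cycle in which two opposite edges are the counties. The tree fails to connect one of the counties internally exactly when the heaviest edge is not surcharged, and this has probability
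$$\int_s^1 2u(u-s)^2\,du=\tfrac16(1-s)^3(3+s).$$
No value of $s$ between $0$ and $1$ stands out.

We show that large counties behave differently. Let $G$ be the grid with $Kn\times Kn$ vertices, divided into $K^2$ square counties with $n\times n$ vertices each. Let $S$ be the set of edges between different counties. Given independent uniform variables $U_e\in[0,1]$, let $T_s$ be the minimum spanning tree for the weights
$$W_e=\begin{cases}U_e+s,&e\in S,\\ U_e,&e\notin S.\end{cases}$$
Throughout, $K\ge2$ is fixed, $n\to\infty$, and $s\ge0$ may depend on $n$. A \emph{cut} of a tree is the partition into two \emph{districts} made by deleting one edge. It \emph{$\delta$-splits} a county if each district contains at least $\delta n^2$ of the vertices of that county.

\subsection{Summary of contributions}

We take the surcharges in increasing order.

\begin{itemize}
\item \emph{Small surcharges} are those below an absolute constant $s_0>0$. (\S\ref{sec:small})
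\end{itemize}

Theorem~\ref{thm:small} says that they have no large-scale effect. With probability tending to one, $T_s$ and $T_0$ have the same edges, the same paths and the same cuts once a thin neighborhood of the county lines is disregarded.

\begin{itemize}
\item \emph{The transition} is governed by the parameter $\lambda=(\frac12-s)n^{1/3}$. (\S\ref{sec:transition})
\end{itemize}

If $\liminf\lambda>0$, then every balanced cut splits at least a constant multiple of $K$ counties (Theorem~\ref{thm:split}). If $\limsup\lambda\le0$, then no cut splits more than one (Theorem~\ref{thm:whole}). Every sequence of surcharges has a subsequence of one of these two kinds, so this determines both the location and the width of the transition. For each fixed $s<\frac12$, we also show that no district boundary contains more than $n^{1-c}$ surcharged edges.

\begin{itemize}
\item \emph{Large surcharges} are those with $s\ge\frac12$, including the critical value. (\S\ref{sec:large})
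\end{itemize}

Theorem~\ref{thm:large} identifies the large-scale law of $T_s$ for all of them. It is that of $T_1$: take independent ordinary MSTs in the counties, choose which counties to link by an ordinary MST of the $K\times K$ grid, and put each link at a uniform position on the shared side.

One part of the picture is missing. For $s_0<s<\frac12$ we prove that counties are split and that their lines are not followed, but we do not prove that $T_s$ is close to $T_0$. This is left as Conjecture~\ref{conj}.

\subsection{An application to recombination}

For a tree drawn on a grid with large counties, these results give a rule for choosing the surcharge. Any fixed $s<\frac12$ fails to keep the counties together. Raising $s$ beyond $\frac12$ changes only the fine structure along the county lines. The statements hold for all cuts of the tree at once, so they do not depend on how a balanced edge is selected.

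The results are asymptotic and concern a single tree. In particular they do not conflict with the visible effect of $s=0.1$ in the Texas experiment shown in \cite{Models}, where an average county has only a few dozen precincts.

\subsection{Related work}

Rigorous work on cutting random trees of grids has concentrated on the uniform spanning tree; see Cannon, Pegden and Tucker-Foltz \cite{CPT}. Trees that are hierarchical by construction are used to control county splits in \cite{Autry,MI}. We know of no earlier asymptotic analysis of the surcharge.

The large-scale theory of ordinary planar MST was begun by Aizenman, Burchard, Newman and Wilson \cite{ABNW}. Garban, Pete and Schramm \cite{GPS} constructed its scaling limit on the triangular lattice from near-critical percolation. We take from \cite{ABNW} the use of open and closed circuits to confine tree paths. We take from \cite{GPS} the description of a tree path as a chain of small clusters joined by pivotal edges.

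For percolation, a county line is a \emph{defect line}. Scaling arguments from physics predict that a weak defect line is irrelevant in the plane and that a weak coupling of two half-planes is relevant \cite{IPT}. Zhang \cite{Zhang} showed that a line of enhanced edges creates no infinite cluster at criticality. Schramm and Smirnov \cite{SS} showed that resampling the edges near a curve has little effect on crossings. Section~\ref{sec:small} relies on the same four-arm bound as their work, but changes the law of those edges, by an interpolation in the style of Kesten \cite{Kesten}. The gluing of critical half-planes along a line was studied by Duminil-Copin, Garban and Tassion \cite{Book}, and the half-plane exponent has a similar role there.

\section{Preliminaries}\label{sec:prelim}

Distances, diameters and balls use the $\ell^1$ norm, and we ignore the rounding of lengths to integers. The letters $c,C$ denote positive constants that may change from line to line. ``With high probability'' means with probability tending to one as $n\to\infty$. We write $T[x,y]$ for the path from $x$ to $y$ in a tree $T$. Two paths are \emph{$r$-close} if they can be parametrized so as to stay within distance $r$ of each other. Let $V_\eta$ be the set of vertices at distance at least $\eta n$ from $S$.

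\subsection{Trees}

An edge is \emph{$p$-open} if its weight is at most $p$. Otherwise it and its dual edge are \emph{$p$-closed}. Recall that an edge is missing from the MST exactly when it is the heaviest edge of some cycle. This has three standard consequences.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $x$ and $y$ are joined by a $p$-open path, then the tree path between them is $p$-open.
\item\label{T2} If $s\le s'$, then $T_s\setminus S\subset T_{s'}$.
\item\label{T3} A tree edge $f$ is the lightest edge between the two districts of its cut. The duals of the edges between these districts form either a circuit or a path with both ends on $\partial G$.
\end{enumerate}

\begin{lemma}[Trapping]\label{lem:trap}
Suppose a $p$-open circuit $\gamma$ lies inside a $p$-closed dual circuit $\gamma^*$. Then the tree path between any two vertices enclosed by $\gamma$ stays inside $\gamma^*$. The same holds for half-circuits that end on the boundary of the graph.
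\end{lemma}

\begin{proof}
An excursion of the path outside $\gamma$ joins two vertices of $\gamma$. It is $p$-open by \ref{T1}, so it cannot cross $\gamma^*$.
\end{proof}

\subsection{Percolation}

The following known facts concern uniform weights on $\Z^2$, with no surcharge. Let $A(x;r,R)$ be the event that two distinct open clusters of the annulus $\{z:r\le|z-x|\le R\}$ join its two boundaries. This is the alternating four-arm event. Write $\pi(r,R)$ for its probability at $p=\frac12$, and set
$$\pi(R)=\pi(1,R),\qquad w(R)=\frac1{R^2\pi(R)}.$$
Let $h_p(r,R)$ be the probability of a $p$-open path in a half-plane from distance $r$ to distance $R$ of a given boundary vertex. Set $h_p(r,R)=1$ for $r\ge R$, and $h_p(R)=h_p(0,R)$.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} We have $\pi(R)\asymp\pi(r)\pi(r,R)$, and there is $\alpha>0$ with
$$c(r/R)^{2-\alpha}\le\pi(r,R)\le C(r/R)^{1+\alpha}\qquad(1\le r\le R).$$
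In particular $w(R)\le C(r/R)^\alpha w(r)$. See \cite{Kesten,Nolin}; the upper bound is from Garban's appendix to \cite{SS}.
\item\label{P2} We have $h_{1/2}(r,R)\asymp(r/R)^{1/3}$ for $1\le r\le R$. This comes from a formula of Ikhlef and Ponsaing \cite{IP}, whose proof is completed in \cite{Zhou}. Also $\pi(R)\ge c\,h_{1/2}(R)/R$ \cite[\S6]{DMT}. Of the latter we use only the consequence $w(R)\le CR^{-1/2}$.
\end{enumerate}

Given a length $L$, put $p_\pm=\frac12\pm w(L)$. Kesten's near-critical theory \cite{Kesten,Nolin} gives the next two facts, with constants independent of $L$.

\begin{enumerate}[label=(P\arabic*),resume]
\item\label{P3} Up to scale $L$, the Russo--Seymour--Welsh (RSW) bounds hold for all product measures with parameters in $[p_-,p_+]$. For such measures and $r\le R\le L$, two distinct open clusters cross a half-annulus of radii $r,R$ with probability at most $C(r/R)^2$. Moreover, an annulus of these radii has four disjoint alternating arms, two $p_+$-open and two $p_-$-closed, with probability at most $C\pi(r,R)$ \cite[\S1.3]{GPS}.
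\item\label{P4} With probability at least $1-Ce^{-ck/L}$, a $4k\times k$ rectangle is crossed the long way by a $p_+$-open path and by a $p_-$-closed dual path.
\end{enumerate}

Suppose the crossings in \ref{P4} exist for all such rectangles, horizontal and vertical, in a large square. Then all $p_-$-open clusters of the square have diameter less than $10k$. Also, a single $p_+$-open cluster meets every path in the square of diameter at least $10k$. We call this cluster a \emph{net of mesh $10k$}. We use the Harris and BK inequalities and Russo's formula as in \cite{Grimmett}.

\subsection{Arms at a county line}

A boundary vertex of a county has an \emph{$m$-arm} if a $p$-open path in that county joins it to distance $m$. This has probability at most $h_p(m)$, with equality if $m<n$ and the vertex is farther than $m$ from the corners.

\begin{lemma}[Boundary estimates]\label{lem:arms}
Let $p\ge\frac12$ and $H=h_p(m)$. Let $u,v$ be boundary vertices of one county, with $d=1+|u-v|\le3m$.
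\begin{enumerate}[label=(\alph*)]
\item They are joined by a $p$-open path in the county with probability at most $C(m/d)^{2/3}H^2$.
\item They both have $m$-arms with probability at most $C(m/d)^{1/3}H^2$.
\item For $R\le L$ we have $h_{p_+}(R)\le CR^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Open arms can be extended and glued with RSW crossings and the Harris inequality, uniformly in $p\ge\frac12$. This gives $h_p(d/3)\,h_p(2d,m)\le CH$, and then $h_p(d/3)\le C(m/d)^{1/3}H$ by \ref{P2}. By independence in disjoint regions, the probability in (a) is at most $Ch_p(d/3)^2$, and the one in (b) is at most $Ch_p(d/3)^2h_p(2d,m)$. Both bounds follow.

Part (c) is Kesten's argument, carried out in a half-plane. For $t\in[\frac12,p_+]$, let $Q_t$ have parameter $t$ within distance $R/4$ of the origin and $\frac12$ elsewhere. Let $E$ be the event of an open half-plane arm from the origin to distance $R$. Extending arms gives $h_{p_+}(R)\le h_{p_+}(R/4)\le CQ_{p_+}(E)$.

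Suppose an edge $e$, at distance $r\le R/4$ from the origin and at height $y-1$, is pivotal for $E$. Then there are open arms from the origin to radius $r/2$ and from radius $2r$ to $R$. By gluing, these have probability at most $CQ_t(E)$. Independently, when $e$ is closed its endpoints lie in distinct clusters of the ball of radius $r/4$ around $e$, and both reach the boundary of that ball. By \ref{P3} and \ref{P1}, this has probability at most
$$C\pi(y)(y/r)^2\le \frac{C}{r^2w(r)}.$$
There are $O(r)$ edges at distance $r$, so Russo's formula and \ref{P1} give
$$\frac{d}{dt}\log Q_t(E)\le C\sum_{r\le R}\frac1{r\,w(r)}\le\frac C{w(L)}.$$
Integrate over $[\frac12,p_+]$ and apply \ref{P2}.
\end{proof}

A surcharged edge is $p$-open with probability at most $q=(p-s)_+$. A county has boundedly many boundary vertices at each distance from a given one. Part (a) therefore gives
\begin{equation}\label{eq:step}
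\sum_{v:\,|u-v|<3m} q\,\P(u\text{ is joined to }v\text{ by a $p$-open path in the county})\le C\,qmH^2,
\end{equation}
where the sum is over boundary vertices. This is the cost of adding one more surcharged edge to a path. For $p=\frac12$ and $m=n$, the right-hand side has the order of $\lambda_+$.

\section{Small surcharges}\label{sec:small}

\begin{theorem}[Small surcharges are invisible]\label{thm:small}
There is an absolute constant $s_0>0$ with the following property. Fix $\eta,\eps>0$, let $s\le s_0$, and build $T_0$ and $T_s$ from the same $U$. With high probability, for all $x,y\in V_\eta$, the paths $T_0[x,y]$ and $T_s[x,y]$ are $\eps n$-close and use the same edges within $V_\eta$.
\end{theorem}

Taking $x,y$ adjacent shows that the two trees have the same edges in $V_\eta$. Each such edge then cuts $V_\eta$ in exactly the same way in both trees.

Before the proof, we show that the four-arm exponent stays above $1$ on a weakly surcharged line. Extend the county lines periodically to $\Z^2$. Let $\mathcal P$ be the family of product measures in which each edge outside $S$ is open with probability $p_-$, and each edge of $S$ is open with its own probability in $[p_--s_0,p_-]$.

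\begin{lemma}[Four arms on a defect line]\label{lem:four}
There are absolute constants $s_0>0$, $\gamma>1$ and $C$ such that
$$P\bigl(A(z;1,R)\bigr)\le CR^{-\gamma}\qquad\text{for all }P\in\mathcal P,\ z\in\Z^2,\ R\le L\le n.$$
\end{lemma}

\begin{proof}
Let $\gamma=1+\alpha/2$, and let $P_0$ be the measure with parameter $p_-$ everywhere. By \ref{P1} and \ref{P3}, we can fix an integer $b$ so that $P_0(A(x;r,br))\le\frac12b^{-\gamma}$ whenever $br\le L$. We prove by induction on $j\ge0$ that
\begin{equation}\label{eq:induct}
P\bigl(A(x;b^j,b^{j+1})\bigr)\le b^{-\gamma}\qquad\text{for all }P\in\mathcal P,\ x\in\Z^2,\ b^{j+1}\le L.
\end{equation}
Assume this for all smaller indices. Independence in disjoint annuli gives
\begin{equation}\label{eq:known}
P\bigl(A(z;1,d)\bigr)\le(b/d)^\gamma\qquad\text{for all }P\in\mathcal P,\ z\in\Z^2,\ d\le b^{j+1}.
\end{equation}
For $j=0$ this holds trivially.

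Let $E$ be the event in \eqref{eq:induct}. Changing one parameter at a time, we get
$$|P(E)-P_0(E)|\le s_0\sum_{e\in S}\ \sup_{P'\in\mathcal P}P'(e\text{ is pivotal for }E).$$
Suppose $e=zz'$ is pivotal, so that opening it changes the number of crossing clusters. When $e$ is closed, $z$ and $z'$ must lie in distinct clusters of the annulus, each touching its boundary. Hence $A(z;1,d)$ occurs, where $d$ is the distance from $z$ to that boundary, provided $d\ge2$.

Boundedly many county lines meet the annulus, and each meets an $\ell^1$ sphere in boundedly many edges. (This is why we use the $\ell^1$ norm.) So each value of $d$ arises boundedly often. By \eqref{eq:known},
$$|P(E)-P_0(E)|\le Cs_0b^\gamma\sum_{d\ge1}d^{-\gamma}.$$
This is at most $\frac12b^{-\gamma}$ if $s_0$ is a small enough absolute constant. The induction is complete, and \eqref{eq:known} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
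We may assume $\eps<\eta/4$. Fix $\xi>0$. In the first two steps, ``open'' refers to the weights $U$. By \ref{P4} we can choose $L=\theta n$, with $\theta>0$ small, so that with probability at least $1-\xi$ all $p_-$-open clusters have diameter less than $\eps n$ and $G$ has a $p_+$-open net of mesh $\eps n$. Call an edge \emph{heavy} if $U_e>p_-$. None of the exceptional events below depends on $x,y\in V_\eta$.

\emph{Step 1: the path avoids the ends of the county lines.} Let $f$ be an edge of $T_0[x,y]$ at distance at least $\eps n$ from $x$ and $y$. The path meets the net both before and after $f$, so $f$ is $p_+$-open by \ref{T1}.

The county lines meet $\partial G$ at $4(K-1)$ points. If $T_0[x,y]$ comes within $3\sigma n$ of one of them, there is a $p_+$-open arm from radius $3\sigma n$ to radius $\eps n$ around that point. By \ref{P3} we can choose $\sigma<\min(\theta,\eps/3)$ so that such an arm exists with probability at most $\xi$. Outside this event, every edge of the path within $\sigma n$ of $S$ is at distance at least $\sigma n$ from $\partial G$.

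\emph{Step 2: the path has no heavy edge near $S$.} Let $\rho<\sigma$, and let $f$ be a heavy edge of the path within $\rho n$ of $S$. Then $p_-<U_f\le p_+$. The path gives two $p_+$-open arms from $f$ to distance $\sigma n$. By \ref{T3}, the cut at $f$ gives two $p_-$-closed dual arms that alternate with them. These also reach distance $\sigma n$, because they either end on $\partial G$ or form a circuit around $x$ or $y$.

The arm event does not involve $U_f$. So by \ref{P3} and \ref{P1}, a given edge has this weight and these arms with probability at most
$$Cw(L)\pi(\sigma n)\le C(\sigma n)^{-2}.$$
There are $O(K^2\rho n^2)$ edges to consider. We choose $\rho$ so that the total probability is at most $\xi$.

\emph{Step 3: the surcharge does not break the rest of the path.} Write
$$T_0[x,y]=P_0f_1P_1\cdots f_kP_k,$$
where the $f_i$ are the heavy edges. We claim that with high probability, outside the events already excluded, the endpoints of each $P_i$ are joined by a path that is $p_-$-open for $W$. This is clear if $P_i$ avoids $S$. Otherwise, by Step 2, it begins and ends with subpaths of diameter at least $\rho n/2$ that avoid $S$.

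Start from the configuration $\{e:W_e\le p_-\}$. Go through the edges of $S$ at distance at least $\sigma n$ from $\partial G$ in a fixed order, and open each one that has $U_e\le p_-$. Every intermediate configuration is the restriction to $G$ of one with law in $\mathcal P$. At the end $P_i$ is open, by Step 1. If its endpoints were not connected at the start, then some edge $zz'$ was opened that joined two clusters of diameter at least $\rho n/2$. So $A(z;1,\rho n/5)$ held just before that edge was processed. By Lemma~\ref{lem:four}, the probability that this happens for any edge is at most
$$C|S|(\rho n)^{-\gamma}=O(n^{1-\gamma}).$$
This proves the claim.

\emph{Step 4: the paths agree.} Let $P_i'$ be the path in $T_s$ between the endpoints of $P_i$. It is $p_-$-open for $W$ by \ref{T1}, so it contains no heavy edge. Each $f_i$ lies in $T_s$ by \ref{T2}. Thus $P_0'f_1P_1'\cdots f_kP_k'$ is a non-backtracking walk in $T_s$, and it must be $T_s[x,y]$.

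The paths $P_i$ and $P_i'$ lie in the same $p_-$-open cluster for $U$, which has diameter less than $\eps n$. So they are $\eps n$-close. If either of them meets $V_\eta$, then $P_i$ avoids $S$, and $P_i=P_i'$ by \ref{T2}. The conclusion therefore fails with probability at most $3\xi+o(1)$, and $\xi$ was arbitrary.
\end{proof}

\section{The transition}\label{sec:transition}

Recall that $\lambda=(\frac12-s)n^{1/3}$.

\subsection{Below the window}

\begin{theorem}[Counties are split]\label{thm:split}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose $\liminf\lambda>0$. For each $\xi>0$ and all small enough $\delta>0$, the following holds with probability at least $1-\xi$ for large $n$. Every cut of $T_s$ whose smaller district has a fraction $a>\delta$ of the vertices $\delta$-splits at least $K\sqrt{a-\delta}$ counties.
\item There is an absolute constant $c>0$ such that, for each fixed $s<\frac12$, with high probability no cut of $T_s$ separates the endpoints of more than $n^{1-c}$ edges of $S$.
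\end{enumerate}
\end{theorem}

Since the degrees are at most $4$, there is always a cut with $a\ge\frac15$. The proof uses local configurations that fasten two counties together.

\begin{definition}[Staples]
Place the origin on a side shared by two counties, and suppose $[-3m,3m]^2$ lies in their union. There is a \emph{staple of size $m$} at the origin if a $\frac12$-open circuit in $[-2m,2m]^2\setminus[-m,m]^2$ and a $\frac12$-closed dual circuit in $[-3m,3m]^2\setminus[-2m,2m]^2$ both surround the origin. Here the weights are $W$.
\end{definition}

\begin{lemma}[Probability of a staple]\label{lem:staple}
Let $q=\frac12-s>0$. For $m$ larger than an absolute constant, a staple of size $m$ has probability at least $c\min(1,qm^{1/3})^2$.
\end{lemma}

\begin{proof}
Take the county line to be horizontal, and consider the rectangle $[m,2m]\times[-2m,2m]$. Let $N$ count the open surcharged edges in the middle third of its width whose upper endpoint is joined to its top and whose lower endpoint is joined to its bottom, each within that half of the rectangle. By \ref{P2}, RSW and the Harris inequality, $\E N\asymp qm^{1/3}$. Lemma~\ref{lem:arms}(b), applied in both counties, gives
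$$\E N^2\le\E N+Cq^2m\sum_{d\le m}(m/d)^{2/3}m^{-4/3}\le\E N+C(\E N)^2.$$
So the rectangle has an open vertical crossing with probability at least $c\min(1,qm^{1/3})$.

The open circuit can be made from two such crossings and two horizontal crossings that avoid $S$. We combine these by the Harris inequality. The closed circuit is independent of them, and it has probability at least $c$ by RSW, because $W\ge U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
For (a), let $J$ be a large integer and $m=n/(20J)$. Place $J$ disjoint boxes of side $6m$ along the middle half of every shared side. By Lemma~\ref{lem:staple}, they hold staples independently, each with probability at least $c'J^{-2/3}$, where $c'>0$ depends only on a lower bound for $\lambda$. Since $J\cdot J^{-2/3}\to\infty$, we can choose $J$ so that, with probability at least $1-\xi$, every shared side has two staples. Let $\delta\le(m/n)^2$.

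Fix a cut. Say that a county \emph{belongs} to a district if the other district has fewer than $\delta n^2$ of its vertices. On each shared side, one of the two stapled boxes does not contain the deleted edge. By Lemma~\ref{lem:trap}, the central square of that box lies in a single district. This square has at least $m^2$ vertices in each of the two counties. Hence adjacent counties that are not $\delta$-split belong to the same district.

Suppose $j$ counties are $\delta$-split. If $j\ge K$ we are done. Otherwise, the rows and columns of counties that contain no split county have a connected union, which omits at most $j^2$ counties. All counties in this union belong to one district. The other district has at most $j^2n^2+\delta K^2n^2$ vertices, so $a\le j^2/K^2+\delta$.

For (b), let $e\in S$ be at distance more than $10\sqrt n$ from all county corners. Consider staples centered at $e$ whose sizes are the powers of $4$ in $[n^{1/4},n^{1/2}]$. They are independent, and for large $n$ each has probability bounded below by an absolute constant. So $e$ has no staple with probability at most $n^{-2c}$, for an absolute $c\in(0,\frac14)$. By Markov's inequality, with high probability at most $\frac12n^{1-c}$ edges of $S$ have none. If $e$ has a staple, then by Lemma~\ref{lem:trap} a cut can separate its endpoints only when the deleted edge is within $6\sqrt n$ of $e$. For any one cut, this accounts for $O(\sqrt n)$ further edges of $S$.
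\end{proof}

\subsection{Above the window}

\begin{theorem}[Counties are kept together]\label{thm:whole}
Suppose $\limsup\lambda\le0$, and fix $\delta>0$. With high probability, $T_s$ has $K^2$ disjoint subtrees, one for each county, each missing fewer than $\delta n^2$ vertices of its county. In particular, no cut $\delta$-splits more than one county.
\end{theorem}

\begin{proof}
Fix $\xi>0$ and $\eps<\delta/8$. By \ref{P4}, we can choose $L=\theta n\le\eps n$ so that, with probability at least $1-\xi$, each county $i$ has a $p_+$-open circuit $\Gamma_i$ running around it at distance between $\eps n$ and $2\eps n$ from its boundary. Let $q=(p_+-s)_+$. By \ref{P2},
$$\mu:=qn^{1/3}\le\lambda_++w(L)n^{1/3}\longrightarrow0.$$

We first show that with high probability no two of the circuits are joined by a $p_+$-open path. A self-avoiding such path uses $k\ge1$ surcharged edges. They divide it into disjoint subpaths within counties, of which the first and the last are $\eps n$-arms. Apply the BK inequality, using Lemma~\ref{lem:arms}(c) for the two arms and \eqref{eq:step} with $m=n$ for the $k-1$ subpaths between them. With constants depending on $K$ and $\theta$, the probability is at most
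$$\sum_{k\ge1}C|S|\,q\,n^{-2/3}(C\mu)^{k-1}\le\sum_{k\ge1}(C\mu)^k\longrightarrow0.$$

Now let $D_i$ consist of the $p_+$-open cluster of $\Gamma_i$ in $G$ together with the vertices that $\Gamma_i$ encloses. These sets are disjoint, since an open path cannot enter $\Gamma_i$ without touching it. The tree $T_s$ connects the cluster of $\Gamma_i$ internally, by \ref{T1}. The tree path from an enclosed vertex to $\Gamma_i$ stays enclosed until it arrives. So $D_i$ spans a subtree, and it misses at most $8\eps n^2$ vertices of its county. A deleted edge lies in at most one of these subtrees.
\end{proof}

For plans with $k$ districts, the same subtrees show that deleting $k-1$ edges substantially divides at most $k-1$ counties.

\section{Large surcharges}\label{sec:large}

Let $F$ be the union of the minimum spanning trees of the individual counties. For $s\ge1$, Kruskal's algorithm builds $F$ and then scans $S$ in a uniformly random order. All shared sides have $n$ edges, so this gives the description of $T_1$ in the introduction.

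\begin{theorem}[Large surcharges are equivalent]\label{thm:large}
Fix $\eta,\eps>0$ and let $s\ge\frac12$. The trees $T_s$ and $T_1$ can be coupled, with the same weights inside the counties, so that with high probability $T_s[x,y]$ and $T_1[x,y]$ are $\eps n$-close for all $x,y\in V_\eta$.
\end{theorem}

For $s<1$ the tree may contain many more surcharged edges than $T_1$ does. We will identify the few that carry long paths and show that they appear like a Poisson process.

Set $L=n^{0.9}$, $m=n^{0.95}$ and $p_0=\frac12+w(L)$. By \ref{P4}, with high probability each county $i$ has a $p_0$-open net $N_i$ of mesh $m$. We work on this event. For $p\ge p_0$, call a vertex of county $i$ \emph{$p$-attached} if a $p$-open path in the county joins it to $N_i$. A boundary vertex is $p$-attached exactly when it has an $m$-arm.

\begin{definition}[Bridges and detours]
An edge $e\in S$ is a \emph{$p$-bridge} if it is $p$-open and both its endpoints are $p$-attached. Let $B_e$ be the least $p\ge p_0$ for which this holds. A \emph{$p$-detour} is a self-avoiding $p$-open path with at least two edges whose endpoints are $p$-attached and whose other vertices are not.
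\end{definition}

We measure levels by the function
$$g(p)=(p-s)_+\,n\,h_p(m)^2,$$
where $h_p=1$ for $p\ge1$. It increases continuously from $0$ to $n$ on $[s,s+1]$. Since $s\ge\frac12$, Lemma~\ref{lem:arms}(c) and \ref{P2} give
\begin{equation}\label{eq:g}
g(p_0)\le Cw(L)\,nL^{-2/3}\le CnL^{-7/6}\longrightarrow0.
\end{equation}
The expected number of $p_0$-bridges is $O(g(p_0))$, so with high probability every $B_e$ exceeds $p_0$.

\begin{lemma}[Bridges are Poisson]\label{lem:poisson}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For fixed $t>0$ and $p=g^{-1}(t)$, with high probability there is no $p$-detour.
\item Consider the point process $\{(e/n,g(B_e)):e\in S\}$. Its conditional law, given the weights inside the counties, converges in probability to that of a unit-intensity Poisson process on the product of the rescaled county lines with $[0,\infty)$.
\end{enumerate}
\end{lemma}

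\begin{proof}
Write $q=p-s$ and $H=h_p(m)$, so that $qnH^2=t$. By \eqref{eq:g} we have $p>p_0$ for large $n$. Also $q\to0$, because $H\ge cm^{-1/3}$.

For (a), note that an open edge inside a county cannot lead from an attached vertex to an unattached one. So a detour consists of surcharged edges $e_1,\dots,e_k$, with $k\ge2$, joined by paths within counties. These paths avoid the nets and therefore have diameter less than $m$. The two endpoints of the detour have $m$-arms. The arms may meet each other, but they are disjoint from the joining paths.

Let $d'$ be one plus the distance between the two endpoints. By Lemma~\ref{lem:arms}(b), or by independence when they are far apart or in different counties, both arms exist with probability at most $CH^2(1+(m/d')^{1/3})$. We apply the BK inequality and sum over the edges, starting from the last. Let $d$ be one plus the distance spanned by the last joining path. Since $a^{2/3}b^{1/3}\le a+b$, the sum over $e_k$ contributes at most
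$$CqH^2\sum_{e_k:\,d\le m+1}(m/d)^{2/3}\bigl(1+(m/d')^{1/3}\bigr)\le CqH^2m\log n=C\frac{tm}n\log n.$$
By \eqref{eq:step}, each of $e_{k-1},\dots,e_2$ contributes $Ctm/n$. The edge $e_1$, with the remaining factor $H^2$, contributes $C|S|qH^2\le CK^2t$. So a detour exists with probability at most
$$CK^2t\log n\sum_{k\ge2}(Ctm/n)^{k-1}\longrightarrow0.$$

For (b), let $I\subset S$ be a segment of a shared side, with length and distance from the corners both of order $n$. Let $Z_I$ count the edges of $I$ whose endpoints both have $m$-arms at level $p$. Then $\E Z_I=|I|H^2$. Edges more than $2m$ apart contribute independently, so Lemma~\ref{lem:arms}(b) gives
$$\operatorname{Var}Z_I\le C|I|\sum_{d\le3m}(m/d)^{2/3}H^4\le C|I|mH^4=o\bigl((\E Z_I)^2\bigr).$$
Given the weights inside the counties, the $B_e$ are independent. Each event $\{g(B_e)\le t\}$ has conditional probability $0$ or $q$, and the sum of these probabilities over $I$ is $qZ_I=t|I|/n+o(1)$ in probability. The expected number of $p$-bridges within $\rho n$ of a corner is $O(t\rho)$. The Poisson limit theorem for independent rare events now gives (b).
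\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $\xi>0$. By Lemma~\ref{lem:poisson}, we can choose $t$ so that the following hold at $p=g^{-1}(t)$ with probability at least $1-\xi$, for large $n$. Every shared side has a $p$-bridge. There is no $p$-detour. The $p$-bridges are more than $10m$ apart, and their values $B_e$ are distinct and exceed $p_0$.

Scan the $p$-bridges in increasing order of $B_e$, and add each one to $F$ unless it creates a cycle. This gives a spanning tree $\widehat T$. We claim that
\begin{equation}\label{eq:hat}
T_s[x,y]=\widehat T[x,y]\qquad\text{for all }x,y\in V_\eta.
\end{equation}
By \ref{T2}, we have $T_s\setminus S\subset F$. A path from $V_\eta$ meets a net before it reaches $S$. So it is enough to show that a path $P$ of $T_s$ between two net vertices uses no edge of $S\setminus\widehat T$.

The nets are all joined at level $p$, so $P$ is $p$-open by \ref{T1}. It contains no detour, so all its surcharged edges are $p$-bridges. For a $p$-bridge $e$, let $\hat e$ be the path made of $e$ and the two paths in $F$ from its endpoints to the nets of their counties. These two paths are unique, because $F$ spans each net by \ref{T1}, and they have diameter at most $m$. The paths $\hat e$ are therefore disjoint. By \ref{T1}, the largest weight on $\hat e$ is $B_e$.

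If $P$ uses $e$, then on each side of $e$ it must reach a net before it reaches another bridge. So $P$ contains all of $\hat e$. Suppose $e$ was rejected in the scan. Then $\hat e$ lies on a cycle whose other parts are paths $\hat f$ with $B_f<B_e$ and $p_0$-open paths in the nets. The heaviest edge of $\hat e$ is the heaviest edge of this cycle, so it is not in $T_s$. Hence $P$ uses no rejected bridge, which proves \eqref{eq:hat}.

The tree $T_1$ comes from $F$ by the same scan, applied to the point process $\{(e/n,nU_e):e\in S\}$. This process is independent of the weights inside the counties, and it has the same Poisson limit. So for any fixed $\rho>0$, we can couple the two scans so that with probability at least $1-2\xi$ they link the same pairs of counties, by edges at most $\rho n$ apart.

The $K^2-1$ linking edges of $T_1$ are independent of the weights inside the counties, and each is uniform on its side. By RSW, if $\rho$ is small, then with probability at least $1-\xi$ every endpoint of these edges is enclosed, within its county, by a $\frac12$-open half-circuit inside a $\frac12$-closed one, both between radii $2\rho n$ and $\eps n/10$. By Lemma~\ref{lem:trap}, the path in $F$ from such an endpoint to the corresponding endpoint in $\widehat T$ has diameter at most $\eps n/5$.

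The paths $\widehat T[x,y]$ and $T_1[x,y]$ visit the same counties in the same order, and in each county they differ only within these short paths. So they are $\eps n$-close. Together with \eqref{eq:hat}, this gives the conclusion with probability at least $1-4\xi$ for large $n$. Letting $\xi$ tend to zero slowly with $n$ completes the proof.
\end{proof}

\section{Final remarks}

On a grid with large counties, we have shown that the surcharged tree looks like ordinary MST for $0\le s\le s_0$ and like the hierarchical tree for $s\ge\frac12$. Whether counties are kept together is decided in a window of width $n^{-1/3}$ just below $\frac12$. The value $\frac12$ enters as the percolation threshold of the grid, and we expect the threshold $p_c$ to play the same role on other planar lattices.

We believe that the constant $s_0$ is an artifact of the proof.

\begin{conj}\label{conj}
The conclusion of Theorem~\ref{thm:small} holds for every fixed $s<\frac12$.
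\end{conj}

The smallness of $s$ was used only in Lemma~\ref{lem:four}. It would be enough to prove that lemma for every $s_0<\frac12$, with constants depending on $s_0$. Two further problems are to construct the limiting tree inside the window, and to carry these results from a single tree to the long-run behavior of the recombination chain.

\end{document}
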